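# A short proof of the topological and Hölder classifications of linear flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Wynne classified finite-dimensional linear flows up to some-Hölder and all-Hölder orbit equivalence. We give a short, self-contained proof of both classifications, including the Kuiper–Ladis theorem on which their proof rests. One estimate along long orbit segments replaces their separate comparisons of the stable, unstable and central parts. It also gives the optimal Hölder exponent for every pair of linear flows, and so proves their conjecture on hyperbolic flows.

## 1. Introduction

Let $\Phi_t=e^{tA}$ and $\Psi_t=e^{tB}$ be linear flows on a real normed space $X$ of finite dimension $d$. An *equivalence* is a homeomorphism $h$ that maps every $\Phi$-orbit onto a $\Psi$-orbit. Nothing is assumed about time or its direction. Since $h(0)$ is fixed by $\Psi$, the map $h-h(0)$ is again an equivalence, so we always take $h(0)=0$.

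Call $h$ *bi-$\gamma$-Hölder* if $h$ and $h^{-1}$ are $\gamma$-Hölder on a neighbourhood of $0$, which may depend on $\gamma$. The flows are *some-Hölder* (respectively *all-Hölder*) equivalent if there is an equivalence that is bi-$\gamma$-Hölder for some (respectively every) $\gamma\in(0,1)$.

The *Lyapunov exponents* $\lambda_1(A)\le\dots\le\lambda_d(A)$ are the real parts of the eigenvalues of $A$, with multiplicity. Let $E_\lambda$ be the real spectral subspace of $A$ for the eigenvalues with real part $\lambda$. Put
$$S=\bigoplus_{\lambda<0}E_\lambda,\qquad C=E_0,\qquad U=\bigoplus_{\lambda>0}E_\lambda .$$
Primes denote the corresponding objects for $B$. We write $A_C=A|_C$ and $B_C=B|_{C'}$, and $\sim$ denotes similarity of operators.

The main results of Berger and Wynne [2, Theorems 1.1 and 1.2] are as follows.

**Theorem A.** *The following are equivalent:*

1. *$\Phi$ and $\Psi$ are some-Hölder equivalent;*
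2. *$\Phi$ and $\Psi$ are equivalent;*
3. *$\{\dim S,\dim U\}=\{\dim S',\dim U'\}$, and $A_C\sim\alpha B_C$ for some real $\alpha\ne0$.*

**Theorem B.** *$\Phi$ and $\Psi$ are all-Hölder equivalent if and only if there is a real $\alpha\ne0$ such that $A_C\sim\alpha B_C$ and $\lambda_j(A)=\lambda_j(\alpha B)$ for all $j$.*

We prove both. Theorem B is the case $\beta=1$ of the following sharper statement.

**Theorem C.** *Let $0<\beta\le1$. There is an equivalence that is bi-$\gamma$-Hölder for every $\gamma\in(0,\beta)$ if and only if, for some real $\alpha\neq0$,*
$$A_C\sim\alpha B_C\qquad\text{and}\qquad \beta\le\frac{\lambda_j(A)}{\lambda_j(\alpha B)}\le\frac1\beta\quad\text{for all }j. \tag{$L_\beta$}$$
*Here $0/0=1$, and $a/0=\infty$ for $a\ne0$.*

In all three theorems the equivalence can be chosen to satisfy $h\circ\Phi_t=\Psi_{\alpha t}\circ h$ for some $\alpha\ne0$.

### Previous work

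The topological classification is due to Kuiper [6] and Ladis [7]. Berger and Wynne [1] gave a detailed elementary proof for equivalences that preserve the direction of time. He [4] gave one for the narrower relation of conjugacy. Hölder and Lipschitz conjugacy were studied by McSwiggen and Meyer [8] and by Kawan and Stender [5].

The only proof of Theorems A and B that I know is the one in [2]. It quotes the topological classification from [1]. For necessity in Theorem B it then needs:

- an analysis of stable flows (Theorem 4.7 and Lemma 6.6);
- a long two-sided estimate matching the stable and unstable time scales (Lemma 6.5(i));
- Poincaré maps and a study of minimal periods, matching these scales with the central one (Lemma 6.5(ii),(iii) and Section 5).

Necessity in Theorem C for $\beta<1$ is proved in [2, Corollary 4.9] for stable or unstable flows. It is conjectured for hyperbolic flows at the end of Section 4 there. Sufficiency is essentially [2, Lemma 6.2].

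### What is new

The three items above are replaced by one lemma (Lemma 8). We apply it to a single sequence of orbit segments, once forwards and once backwards. Only one time scale ever appears, so there are no scales to match. This also gives necessity in Theorem C for all linear flows, which to my knowledge is new.

The topological classification is proved here, not quoted. The main extra difficulty of equivalence over conjugacy is to show that all periods are rescaled by the same factor. A short phase comparison does this (Lemma 6).

Several ideas are borrowed. The iterated sets $K_0,K_1$ of Section 4 go back to Kuiper and are one-sided versions of the *cores* of [1]. Counting dimensions of spaces of periodic points, and a polynomial argument related to Lemma 4, appear in [4]. The dimension count in Lemma 8 and the segments passing a saddle have precursors in [2, Theorem 4.7 and Lemma 6.5]. Lemma 1 uses the textbook cross-section conjugacy.

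Besides calculus and the Jordan form, we use only Brouwer's *invariance of dimension* [3, §2.B]: if a nonempty open subset of $\mathbb R^m$ injects continuously into $\mathbb R^n$, then $m\le n$.

## 2. Constructing conjugacies

**Lemma 1.** *If all eigenvalues of $A$ have real part $\lambda\ne0$, there is a homeomorphism $H$ with $H(e^{\lambda t}x)=e^{tA}H(x)$ that is bi-$\gamma$-Hölder for every $\gamma<1$.*

*Proof.* Rescale time so that $\lambda=1$. Use the Euclidean norm given by $|x|^2=\int_{-\infty}^0|e^{tA}x|_0^2\,dt$, where $|\cdot|_0$ is any Euclidean norm. For $x\ne0$ we have $\frac d{dt}|e^{tA}x|^2=|e^{tA}x|_0^2>0$. So every nonzero orbit crosses the unit sphere exactly once, and transversally. Hence
$$H(e^tu)=e^{tA}u\quad(|u|=1),\qquad H(0)=0$$
defines a bijection that is a diffeomorphism away from $0$ and satisfies $H(e^tx)=e^{tA}H(x)$. With $N=A-I$, the definition and the derivative of this identity give
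$$H(e^tu)=e^t e^{tN}u,\qquad DH(e^tu)=e^{tN}DH(u).$$
The spectrum of $N$ is imaginary, so $\|e^{\pm tN}\|$ grows at most polynomially in $|t|$. Thus both $f=H$ and $f=H^{-1}$ are continuous at $0$, and near $0$ the norm $\|Df(z)\|$ is bounded by a polynomial in $\log(1/|z|)$. In particular $\|Df(z)\|\le M_\gamma|z|^{\gamma-1}$ there.

On any line, $|z|\ge|s|$, where $s$ is signed arclength from the point nearest to $0$. So the integral of $|z|^{\gamma-1}$ over a segment of length $L$ is at most $2L^\gamma/\gamma$. Hence $f$ is $\gamma$-Hölder near $0$. ∎

**Proposition 2.** *If $(L_\beta)$ holds, there is a homeomorphism $h$ with $h\circ\Phi_t=\Psi_{\alpha t}\circ h$ that is bi-$\gamma$-Hölder for every $\gamma<\beta$.*

*Proof.* Apply Lemma 1 to each spectral subspace of $A$ and of $\alpha B$ with nonzero exponent. This makes both hyperbolic parts diagonal. Conjugate corresponding coordinates by
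$$u\mapsto \operatorname{sgn}(u)\,|u|^{\lambda_j(\alpha B)/\lambda_j(A)},$$
which is bi-$\beta$-Hölder, and conjugate the central parts linearly. A common Hölder exponent is preserved by Cartesian products, and exponents multiply under composition. ∎

## 3. The time change

From now on $h$ is an equivalence. Let $\Omega=X\setminus\ker A$ be the set of non-fixed points, so that $h(\Omega)=\Omega'$. By a *periodic* point we always mean a non-fixed one.

**Lemma 3.** *There is a continuous $\tau:\mathbb R\times\Omega\to\mathbb R$ with*
$$h(\Phi_tx)=\Psi_{\tau(t,x)}h(x),\qquad \tau(0,x)=0. \tag{1}$$
*Each $\tau(\cdot,x)$ is a homeomorphism of $\mathbb R$, and*
$$\tau(t+s,x)=\tau(t,x)+\tau(s,\Phi_tx). \tag{2}$$

*Proof.* For given $x$, (1) has at most one continuous solution on an interval containing $0$. Indeed, the difference of two solutions lies in the discrete group $\{s:\Psi_sh(x)=h(x)\}$.

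Given $x_0\in\Omega$, choose a flow box around $h(x_0)$. This is a neighbourhood parametrised by $(s,z)\mapsto\Psi_sz$, where $|s|<\delta$ and $z$ lies in a small transversal disc. An orbit meets the disc at $\delta$-separated times, hence in a countable set. For $x$ near $x_0$ and small $|t|$, the path $t\mapsto h(\Phi_tx)$ stays in the box and in one orbit. Its $z$-coordinate is continuous and takes countably many values, so it is constant. The increment of its $s$-coordinate therefore solves (1), continuously in $(t,x)$.

By uniqueness, for each compact $L\subset\Omega$ these local solutions fit together on some $[-\varepsilon,\varepsilon]\times L$. Given a compact $K\subset\Omega$ and $T>0$, take $L=\Phi_{[-T,T]}K$ and an integer $n>T/\varepsilon$. Then $\sum_{r=0}^{n-1}\tau(t/n,\Phi_{rt/n}x)$ is a continuous solution on $[-T,T]\times K$. Uniqueness now gives a global $\tau$ and the identity (2). It also shows that the time change of $h^{-1}$ at $h(x)$ is inverse to $\tau(\cdot,x)$. ∎

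**The direction of time.** Suppose $\Omega$ is disconnected. Then so is $\Omega'$, and $A,B$ both have rank one. An operator of rank one is similar either to $\operatorname{diag}(a,0,\dots,0)$ with $a\neq0$, or to $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)\oplus0$. All orbits are closed sets in the second case but not in the first, so $h$ preserves the case. Hence $A\sim\alpha B$ for some $\alpha\ne0$, and the algebraic conditions of Theorems A–C all hold.

Otherwise the continuous nonzero function $\tau(1,\cdot)$ has constant sign. The theorems are unchanged when $B$ is replaced by $-B$. So **in Sections 4 and 5 we assume that every $\tau(\cdot,x)$ is increasing.** Then
$$x_n\to x\in\Omega,\quad t_n\to\infty\quad\Longrightarrow\quad\tau(t_n,x_n)\to\infty, \tag{3}$$
because for each $T$ we eventually have $\tau(t_n,x_n)\ge\tau(T,x_n)$, and $\tau(T,x_n)\to\tau(T,x)$.

The spaces $S$ and $U$ consist of the points that tend to $0$ in forward and backward time, respectively. Hence $h(S)=S'$ and $h(U)=U'$, and
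$$\dim S=\dim S',\qquad\dim U=\dim U'. \tag{4}$$

## 4. The central part

By the real Jordan form, $C$ is a direct sum of blocks. A block of *size* $m$ and *frequency* $\omega\ge0$ is the space $P_m$ of polynomials of degree $<m$, with the flow
$$(\Phi_tp)(u)=e^{i\omega t}p(u+t).$$
The coefficients are real if $\omega=0$ and complex if $\omega>0$. We set $P_0=0$. With the norm $|p|=\max_j|p^{(j)}(0)|$ we have $|\Phi_tp|=\max_j|p^{(j)}(t)|$.

To detect the sizes of the blocks, define
$$K_0=\{x:\ \Phi_{t_n}x_n\to0\text{ for some }x_n\to x,\ t_n\to\infty\},$$
$$K_1=\{x:\ (\Phi_{t_n}x_n)\text{ is bounded for some }x_n\to x,\ t_n\to\infty\}.$$

**Lemma 4.** *With sums taken over the blocks of $C$,*
$$K_0=S\oplus\bigoplus P_{\lfloor m/2\rfloor},\qquad K_1=S\oplus\bigoplus P_{\lceil m/2\rceil}.$$

*Proof.* For the flow on $S$ both sets equal $S$, and for the flow on $U$ both are $0$. All sequences that we construct have $t_n=n$, so it suffices to treat one block.

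Put $a=\lfloor m/2\rfloor$ for $K_0$ and $a=\lceil m/2\rceil$ for $K_1$, and let $b=m-a$. A nonzero $p\in P_m$ has fewer than $m$ zeros, counted with multiplicity. So for $t>0$ the values $p^{(r)}(0)$ for $r<a$ and $p^{(r)}(t)$ for $r<b$ are linear coordinates on $P_m$ (Hermite interpolation). Apply this at the points $0,1$ to the polynomial $u\mapsto p(tu)$. We get, for all $j$ and with $M$ depending only on $m$,
$$|p^{(j)}(0)|+|p^{(j)}(t)|\le M\Big(\sum_{r<a}t^{r-j}|p^{(r)}(0)|+\sum_{r<b}t^{r-j}|p^{(r)}(t)|\Big). \tag{5}$$

Let $p_n\to p$ and $t_n\to\infty$ be as in the definition of $K_0$ or $K_1$. Apply (5) to $p_n,t_n$ with $j\ge a$. The first sum tends to $0$. So does the second: for $K_1$ because $b\le a$, and for $K_0$ because $b\le a+1$ and $\Phi_{t_n}p_n\to0$. Hence $p\in P_a$.

Conversely, let $p\in P_a$. Define $p_n\in P_m$ by $p_n^{(r)}(0)=p^{(r)}(0)$ for $r<a$ and $p_n^{(r)}(n)=0$ for $r<b$. The right side of (5) is then $O(n^{a-1-j})$. Taking $j\ge a$ shows that $p_n\to p$. Taking $j\ge b$ shows that $|\Phi_np_n|=O(n^{a-1-b})$. This tends to $0$ for $K_0$ and is bounded for $K_1$. ∎

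Let $V_k$ be the sum of the spaces of constants in the blocks of size at least $k$.

**Lemma 5.** *$h(V_k)=V_k'$ for every $k\ge1$.*

*Proof.* We first check that $h(K_r)\subset K_r'$ for $r=0,1$; equality follows by symmetry. For non-fixed points this follows from (1) and (3). All fixed points of $\Psi$ lie in $K_1'$, and $0\in K_0'$. Finally, let $x\ne0$ be a fixed point in $K_0$, with sequences $x_n,t_n$. Then $x_n\in\Omega$ for large $n$, and $s_n=\tau(t_n,x_n)>0$ satisfies $\Psi_{s_n}h(x_n)\to0$. Since $h(x_n)\to h(x)\ne0$, this forces $s_n\to\infty$. So $h(x)\in K_0'$.

Thus $h$ restricts to equivalences $K_r\to K_r'$ of linear flows, again with increasing time changes. We now use induction on $k$, for all such equivalences at once. The space $V_1$ is the union of the bounded orbits, so $h(V_1)=V_1'$. By Lemma 4,
$$V_{2l}(\Phi)=V_l(\Phi|_{K_0}),\qquad V_{2l-1}(\Phi)=V_l(\Phi|_{K_1}),$$
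and likewise for $\Psi$. This reduces any $k\ge2$ to $\lceil k/2\rceil<k$. ∎

**Lemma 6.** *There is $\alpha>0$ such that, for every periodic point $p$ of minimal period $T$, the point $h(p)$ has minimal period $\alpha T$.*

*Proof.* Assume that periodic points exist. The flow on $V_1\cong\mathbb R^r\times\mathbb C^q$ fixes the real coordinates and rotates the complex ones. It is isometric, and $V_1\cap\Omega\cong\mathbb R^r\times(\mathbb C^q\setminus\{0\})$ is connected.

Let $x\in V_1\cap\Omega$. Choose a complex coordinate $\ell$ on $V_1'$, of frequency $\nu>0$, with $\ell(h(x))\ne0$. Put $f=\ell\circ h$. This function is uniformly continuous on bounded subsets of $V_1$, and $|f(\Phi_tx)|=|f(x)|>0$ for all $t$. So for $y\in V_1$ close enough to $x$, the quotient
$$\frac{f(\Phi_ty)}{f(\Phi_tx)}=\frac{f(y)}{f(x)}\,e^{i\nu(\tau(t,y)-\tau(t,x))}$$
has positive real part for all $t$. By continuity in $t$, we get $|\tau(t,y)-\tau(t,x)|<\pi/\nu$ for all $t$. By connectedness, $\tau(\cdot,y)-\tau(\cdot,x)$ is therefore bounded for any two points $x,y\in V_1\cap\Omega$.

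If $p$ has minimal period $T$, then the increasing bijection $\tau(\cdot,p)$ maps $T\mathbb Z$ onto the group of periods of $h(p)$. So $\tau(nT,p)=nT'$, where $T'$ is the minimal period of $h(p)$. Hence $T'/T=\lim_{t\to\infty}\tau(t,p)/t$, and this limit does not depend on $p$. ∎

Let $J$ be the set of all $\alpha>0$ with the property in Lemma 6. It is a single point if $\Phi$ has periodic points, and is $(0,\infty)$ otherwise.

**Proposition 7.** *$A_C\sim\alpha B_C$ for every $\alpha\in J$.*

*Proof.* Let $n_k(\omega)$ and $n_k'(\omega)$ count the blocks of frequency $\omega$ and size at least $k$ in $A_C$ and in $\alpha B_C$, respectively. By Lemmas 5 and 6, $h$ maps $V_k\cap\ker(\Phi_T-I)$ onto $V_k'\cap\ker(\Psi_{\alpha T}-I)$ for every $T>0$. Comparing dimensions at $T=2\pi/\omega$ gives
$$n_k(0)+2\sum_{l\ge1}n_k(l\omega)=n_k'(0)+2\sum_{l\ge1}n_k'(l\omega)\qquad(\omega>0).$$
Large $\omega$ gives $n_k(0)=n_k'(0)$. If $n_k\ne n_k'$, the identity then fails at the largest $\omega$ where they differ. So $n_k=n_k'$ for all $k$, and the Jordan forms agree. ∎

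## 5. The Lyapunov exponents

In this section $h$ is bi-$\gamma$-Hölder. Write $\lambda_j=\lambda_j(A)$ and $\mu_j=\lambda_j(B)$. By (4), these have the same sign for each $j$. Fix a compact neighbourhood $W$ of $0$ such that $h$ is $\gamma$-Hölder on a neighbourhood of $W$, and $h^{-1}$ is $\gamma$-Hölder on a neighbourhood of $h(W)$.

Call $x\in S$ *slow* if it has a nonzero component in $E_\lambda$ for the largest negative exponent $\lambda$. Define slow points of $S'$ in the same way. Call $x$ *admissible* if it is periodic, or if both $x$ and $h(x)$ are slow. If $S\ne0$, admissible points are dense in $S$: the exceptions form the union of a proper subspace of $S$ and the $h$-preimage of a proper subspace of $S'$, and both sets are nowhere dense.

The key lemma says that the ratio of travel times along long orbit segments controls every stable exponent. If the ratio were too small, $h$ would map a family of orbits into a family of smaller dimension.

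**Lemma 8.** *Let $x$ be admissible. Suppose that $x_n\to x$, $t_n\to\infty$, $\Phi_{t_n}x_n\in W$, and $\tau(t_n,x_n)/t_n\to\alpha\in[0,\infty]$. Then, for every $j$ with $\lambda_j<0$,*
$$\gamma\,\frac{\lambda_j}{\mu_j}\le\alpha\le\frac1\gamma\,\frac{\lambda_j}{\mu_j}. \tag{6}$$

*Proof.* Put $s_n=\tau(t_n,x_n)$, which tends to $\infty$ by (3). The hypotheses also hold for $h^{-1}$, with $h(x_n),s_n,h(W),1/\alpha$ in place of $x_n,t_n,W,\alpha$. So it suffices to prove the first inequality. Suppose it fails. Then $\alpha<\infty$ and $\gamma\lambda_j-\alpha\mu_j<0$.

Let
$$F=\bigoplus_{\lambda\le\lambda_j}E_\lambda,\qquad G=\bigoplus_{\mu<\mu_j}E'_\mu,\qquad\text{so that}\quad\dim G<j\le\dim F.$$
Let $Q$ be the spectral projection of $B$ with kernel $G$, and put $w=Qh(x)$. Since $h(x)$ is periodic or slow, $w$ is not fixed by $\Psi$.

Uniformly for $v$ in a bounded subset of $F$, we have $|\Phi_{t_n}v|\le e^{(\lambda_j+o(1))t_n}\to0$. Also $\|\Psi_{-s_n}Q\|\le e^{(-\mu_j+o(1))s_n}$. The Hölder condition therefore gives
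$$\big|\Psi_{-s_n}Q\big[h(\Phi_{t_n}(x_n+v))-h(\Phi_{t_n}x_n)\big]\big|\le e^{(\gamma\lambda_j-\alpha\mu_j+o(1))t_n}\to0.$$
Here $\Psi_{-s_n}Qh(\Phi_{t_n}x_n)=Qh(x_n)\to w$. With $g_n(v)=\tau(t_n,x_n+v)-s_n$, we obtain
$$\Psi_{g_n(v)}Qh(x_n+v)\to w, \tag{7}$$
uniformly on compact subsets of $\{v\in F:x+v\in\Omega\}$.

*Case 1: $x\notin F$.* Choose $c>0$ such that $s\mapsto\Psi_sw$ is injective on $[-2c,2c]$. Choose a closed ball $D\subset F$ about $0$ so small that $x+D\subset\Omega$ and $\Psi_{\pm c}Qh(x+v)\ne w$ for all $v\in D$.

By (7) and compactness, for large $n$ the function $g_n$ omits the values $\pm c$ on $D$. It is continuous and $g_n(0)=0$, so $|g_n|<c$ on $D$. Passing to the limit in (7) gives $Qh(x+v)\in\Psi_{[-c,c]}w$ for all $v\in D$.

Choose $\varepsilon>0$ with $|\tau(u,x+v)|\le c$ for $|u|\le\varepsilon$ and $v\in D$. Then $(u,v)\mapsto h(\Phi_u(x+v))$ is a continuous map
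$$[-\varepsilon,\varepsilon]\times D\longrightarrow\Psi_{[-2c,2c]}w+G\;\cong\;[-2c,2c]\times G.$$
The class of $x$ in $X/F$ is not fixed by the induced flow, since $x$ is periodic or lies in $S\setminus F$. So for small $\varepsilon$ the class of $\Phi_u(x+v)$ determines $u$, and the map is injective. As $\dim F>\dim G$, this contradicts invariance of dimension.

*Case 2: $x\in F$.* Then $x$ is slow, so $F=S$, and $w\in S'\setminus\{0\}$. Since $h(S)=S'$, we can choose $v\in F$ with $h(x+v)=-h(x)$. Let $w_n$ be the $S'$-component of $Qh(x_n+v)$. Then $w_n\to-w$, while $\Psi_{g_n(v)}w_n\to w$ by (7).

Since $\|\Psi_s|_{S'}\|\to0$ as $s\to\infty$, no subsequence of $g_n(v)$ tends to $+\infty$ or to $-\infty$. A limit point $g$ satisfies $\Psi_gw=-w$. So $w$ is periodic, which is impossible in $S'$. ∎

**Proposition 9.** *There is $\alpha\in J$ such that (6) holds for every $j$ with $\lambda_j\ne0$.*

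*Proof.* We may assume $S\oplus U\ne0$. The map $h$ is also an equivalence between the reversed flows, generated by $-A$ and $-B$, with time change $\tau^*(t,z)=-\tau(-t,z)$. We choose orbit segments from $x_n$ to $y_n=\Phi_{t_n}x_n$, such that $x_n\to x$ and $y_n\to y$ with $x,y$ in the interior of $W$.

- If $\Phi$ has a periodic point, scale it to a point $p$ in the interior of $W$, and let $T$ be its minimal period. Put $x=y=x_n=p$ and $t_n=nT$.
- Otherwise, choose in the interior of $W$ an admissible $x\in S$, and a point $y\in U$ that is admissible for the reversed flows. Take $x=0$ if $S=0$, and $y=0$ if $U=0$. Put $x_n=x+\Phi_{-n}y\in\Omega$ and $t_n=n$, so that $y_n=\Phi_nx+y$.

Pass to a subsequence along which $\tau(t_n,x_n)/t_n\to\alpha\in[0,\infty]$. By (2), we have $\tau^*(t_n,y_n)=\tau(t_n,x_n)$.

If $S\ne0$, Lemma 8 applied to $x_n$ gives (6) for the negative exponents. If $U\ne0$, Lemma 8 applied to $y_n$ and the reversed flows gives (6) for the positive exponents, with the same $\alpha$. In particular $0<\alpha<\infty$. In the first case $\alpha=\tau(T,p)/T\in J$, and in the second $J=(0,\infty)$. ∎

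## 6. Proofs of the theorems

**Theorem A.** The implication 1⇒2 is trivial. The implication 2⇒3 follows from the reduction in Section 3, equation (4) and Proposition 7.

Assume 3. The operators $B_C$ and $-B_C$ have blocks of the same sizes and frequencies, so they are similar. We may therefore choose the sign of $\alpha$ so that $\lambda_j(A)$ and $\lambda_j(\alpha B)$ have the same sign for every $j$. Then $(L_\beta)$ holds for small $\beta>0$, and Proposition 2 gives 1. ∎

**Theorems B and C.** Sufficiency in Theorem C is Proposition 2.

For necessity, let $h$ be bi-$\gamma$-Hölder for every $\gamma<\beta$. By Section 3 we may assume that its time changes are increasing. If all exponents vanish, Proposition 7 gives $(L_\beta)$. Otherwise, for each $\gamma<\beta$, Proposition 9 gives $\alpha_\gamma\in J$ with
$$\gamma\le\frac{\lambda_j}{\alpha_\gamma\mu_j}\le\frac1\gamma\qquad\text{whenever }\lambda_j\ne0.$$
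As $\gamma\uparrow\beta$, the numbers $\alpha_\gamma$ stay in a compact subset of $(0,\infty)$, so they have a limit point $\alpha\in J$. By (4) and Proposition 7, this $\alpha$ satisfies $(L_\beta)$. Theorem B is the case $\beta=1$. ∎

**The conjecture of [2].** Suppose both flows are hyperbolic, that is, $C=C'=0$. Put $r_j=\lambda_j(A)/\lambda_j(B)$. Some $\alpha>0$ satisfies $(L_\beta)$ exactly when all $r_j$ are positive and
$$\beta^2\le\frac{\min_j r_j}{\max_j r_j}.$$
Negative $\alpha$ corresponds to replacing $B$ by $-B$. So $(L_\beta)$ says that $\beta^2\le\rho(\Phi,\Psi)$, where $\rho$ is the Lyapunov cross ratio of [2]. It follows that, for $\beta<1$, a bi-$\gamma$-Hölder equivalence with some $\gamma>\beta$ exists exactly when $\beta^2<\rho(\Phi,\Psi)$. Thus both parts of [2, Corollary 4.9] hold for all hyperbolic flows, as conjectured there.
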